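\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\D{\mathbb D}
\def\OO{\mathcal O}
\def\X{\mathcal X}
\def\PP{\mathcal P}
\def\M{\mathcal M}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\lct{\operatorname{lct}}

\begin{document}

\title[The discriminant of plane curves]{The log canonical threshold of the discriminant of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the log canonical threshold of the discriminant of ternary forms of degree $d$ equals $\frac{d(d+1)(d+2)-12}{6d(d-1)^2}$ for every $d\ge2$, and that it is attained at unions of concurrent lines. For $d\geq 7$ we obtain a stronger bound on the semistable locus. As an application, the GIT moduli space of plane curves of degree $d\ge7$, with the appropriate multiple of the discriminant divisor, is a Kawamata log terminal Calabi--Yau pair. The proof projects a degenerating curve to $\P^1$ and bounds the log discrepancy by a sum of local terms on the tree of branch points.
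\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Singularities of discriminants}
Let $V$ be the space of complex forms of degree $d\ge2$ in $x,y,z$, and let $N=\binom{d+2}{2}$ be its dimension. The singular curves are cut out by the discriminant $\Delta$, an irreducible polynomial of degree $3(d-1)^2$ on $V$. The divisor $\{\Delta=0\}$ gives the natural boundary of the moduli space
\[\M^{\mathrm{GIT}}=\P(V)/\!/\SL_3(\C),\]
and it is very singular. The basic measure of this is the \emph{log canonical threshold} $\lct_F(\Delta)$, the supremum of all $c$ for which $|\Delta|^{-2c}$ is integrable near $F$. Its minimum over $V$ is denoted by $\lct(\Delta)$. The largest root of the Bernstein--Sato polynomial of $\Delta$ is $-\lct(\Delta)$ \cite[Section 10]{Kol97}. Moreover, $\lct(\Delta)$ is the best constant $c$ such that, for all $m$, the forms over $\C[[t]]$ with $t^m\mid\Delta$ have codimension at least $cm$ \cite{ELM04}.

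For binary forms the threshold is $\frac12+\frac1d$. Indeed, ordering the roots turns the discriminant into a hyperplane arrangement, and even the Bernstein--Sato polynomial is known in the monic case \cite{Opd89}. For plane curves no log resolution is available for general $d$. One has to take into account all singularities that a curve of degree $d$ can have, including multiple components, and these need not impose independent conditions on $V$.

\begin{que}\label{que:main}
What is the log canonical threshold of the discriminant of plane curves of degree $d$?
\end{que}

\subsection{Main results}
We put
\[c_d=\frac{d(d+1)(d+2)-12}{6d(d-1)^2},\qquad b_d=\frac{N}{\deg\Delta}=\frac{(d+1)(d+2)}{6(d-1)^2}=c_d+\frac{2}{d(d-1)^2}.\]
Our first theorem answers Question \ref{que:main} in all degrees.

\begin{thm}[Subsection \ref{subsec:proof}]\label{mainthm:lct}
For every $d\ge2$ we have $\lct(\Delta)=c_d$. This value is attained at every union of $d$ concurrent lines.
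\end{thm}

The first values are $1,\frac23,\frac12,\frac{33}{80},\frac{9}{25}$. The slightly larger number $b_d$ is the coefficient which makes $K_{\P(V)}+b_d\{\Delta=0\}$ trivial. Thus this Calabi--Yau pair is never log canonical. For $d\ge7$, all the bad points are unstable.

\begin{thm}[Subsection \ref{subsec:proof}]\label{mainthm:ss}
Let $d\ge7$. If all points of the curve $\{F=0\}$ have multiplicity at most $2d/3$, in particular if $F$ is semistable, then $\lct_F(\Delta)>b_d$.
\end{thm}

\begin{cor}[Section \ref{sec:application}]\label{maincor}
Let $d\ge7$, and let $\mathcal D\subset\M^{\mathrm{GIT}}$ be the discriminant divisor.
\begin{enumerate}
\item The pair $(\M^{\mathrm{GIT}},b_d\mathcal D)$ is Kawamata log terminal, and $K_{\M^{\mathrm{GIT}}}+b_d\mathcal D\sim_\Q0$.
\item The region $\SL_3(\Z)\backslash\{F\in V(\R)\mid 0<|\Delta(F)|\le1\}$ has finite Lebesgue volume.
\end{enumerate}
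\end{cor}

\subsection{Relation to previous work}
The description of the Newton polytope of the principal $A$-determinant by Gelfand, Kapranov and Zelevinsky \cite[Chapter 10]{GKZ94}, together with semicontinuity, gives $\lct(\Delta)\ge\frac16$. Particular discrepancies can be computed when a period map is available. For instance, Shen \cite{She26} shows that the GIT space of sextics with half the discriminant has a divisor of discrepancy $-10$ over the triple conic. Poonen and Stoll \cite{PS} relate small valuations of the discriminant to the singularities of the special fibre. We do not know of an earlier determination of the threshold for general $d$.

Several of our tools have precedents. Measuring log discrepancies by bounded derivations is dual to the use of Temkin's K\"ahler seminorm \cite{Tem16}. Our tree is the dual graph of the base of an admissible cover \cite{HM82}; for double covers it is the cluster picture of \cite{DDMM23}. The Hodge class was computed for admissible covers in \cite{KKZ11}, and compared with the degenerate fibres of plane curve fibrations in \cite{Eno17}. Finally, Lemma \ref{lem:lattice} (2) is a lattice version of the semistability of self-associated point sets; see \cite{EP00}. The new ingredient is Theorem \ref{thm:estimate}, which bounds a log discrepancy from below without any independence assumption on the singularities.

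\subsection{Organization of the paper}
Section \ref{sec:prelim} expresses log discrepancies as indices of lattices, proves the upper bound, and removes points of large multiplicity. In Section \ref{sec:tree} we compute the discriminant and the Hodge bundle on the tree of branch points. Section \ref{sec:estimate} contains the lower bound for log discrepancies. In Section \ref{sec:edges} we compare the two sides edge by edge and deduce the main theorems. Section \ref{sec:application} treats the moduli space.

\subsection{Notation}
We write $B=d(d-1)$. By $L$ we denote a field containing $\C$, with a discrete valuation $v\colon L^\times\to\Q$ trivial on $\C$ and valuation ring $R$. We replace $L$ by a finite extension, extending $v$, whenever convenient. The symbol $t^w$ stands for an element of valuation $w\in\Q$, and a bar denotes reduction. Special fibres are understood geometrically. Discs and annuli are taken over a completed algebraic closure of $L$.

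The \emph{index} of two $R$-lattices $\Lambda$ and $\Lambda'=g\Lambda$ in an $L$-vector space is $[\Lambda:\Lambda']=v(\det g)$. It may be negative, it is additive in exact sequences, and it is unchanged by extension of $L$. A submodule of smaller rank has index $+\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}
\begin{lem}\label{lem:lattice}
\begin{enumerate}
\item Let $\Lambda$ be a lattice, let $\phi_i\colon\Lambda\to R$ be finitely many linear forms, and let $w_i\in\Q_{\ge0}$. The sublattice defined by $v(\phi_i)\ge w_i$ has index at least
\[\int_0^\infty\operatorname{rank}\{\bar\phi_i\mid w_i>s\}\,ds.\]
\item Let $\Lambda=\bigoplus_a\Lambda_a$ be an orthogonal sum of unimodular quadratic lattices, and let $U\subset\Lambda\otimes L$ be an isotropic subspace of half the dimension. Then, for all $w_a\in\Q$,
\[\Bigl[U\cap\Lambda:U\cap\bigoplus_at^{w_a}\Lambda_a\Bigr]\ge\frac12\sum_aw_a\operatorname{rank}\Lambda_a.\]
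\end{enumerate}
\end{lem}
\begin{proof}
(1) Go through the forms in order of decreasing weight, and keep those whose reduction is independent of the previous ones. They are part of a basis of the dual lattice, and the sum of their weights is the integral.

(2) Adding a constant to all weights changes both sides equally, so we may assume $w_a\ge0$. The reduction $\bar U$ of $U\cap\Lambda$ is isotropic of half the dimension in $\bar\Lambda$. Project it to the sum of some of the $\bar\Lambda_a$. The kernel is isotropic in the sum of the others, so the image has at least half the dimension of the target. Now apply (1).
\end{proof}

\subsection{Log discrepancies and derivations}
A $\C$-derivation $\partial$ of $L$ is \emph{logarithmic} if $v(\partial a)\ge v(a)$ for all $a\in L$. Since the residue characteristic is zero, finite extensions are tame, and the extension of a logarithmic derivation is again logarithmic. For $F\in V(R)$ with $\Delta(F)\ne0$ we define the $R$-submodules
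\[T(F)=\{\partial F\mid\partial\text{ logarithmic}\},\qquad T^+(F)=T(F)+\mathfrak{gl}_3(R)\cdot F\]
of $V(R)$. Here $\partial$ acts on the coefficients. We have $T^+(gF)=gT^+(F)$ for $g\in\GL_3(R)$.

Fix a $\GL_3$-equivariant log resolution $\widetilde V\to V$ of $\Delta$ which is an isomorphism over $\{\Delta\neq0\}$. Write
\[\operatorname{div}\Delta=\sum_EN_EE,\qquad K_{\widetilde V/V}=\sum_E(A_E-1)E.\]
The threshold at a scheme point of $V$ is the minimum of $A_E/N_E$ over all $E$ whose image contains that point. For each $E$, we denote by $F_E$ the tautological form over $L=\C(V)$ with the valuation $v=\operatorname{ord}_E$. Thus $v(\Delta(F_E))=N_E$.

\begin{lem}\label{lem:index}
We have $[V(R):T^+(F)]\ge\lct_{\bar F}(\Delta)\,v(\Delta(F))$ whenever $v(\Delta(F))>0$. Moreover, $T(F_E)=T^+(F_E)$, and this lattice has index $A_E$.
\end{lem}
\begin{proof}
Lift $F$ to an $R$-point of $\widetilde V$. Choose \'etale coordinates $u_1,\dots,u_N$ near its centre which include an equation $u_E$ for each $E$ through the centre. The vector fields of $\mathfrak{gl}_3$ lift to fields tangent to all $E$. Hence every element of $T^+(F)$ comes from an integral tangent vector of $\widetilde V$ with $v(du_E)\ge v(u_E)$. Adding the valuation of the Jacobian, we see that the index is at least $\sum A_Ev(u_E)$, whereas $v(\Delta(F))=\sum N_Ev(u_E)$.

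For $F_E$, with $u_1=u_E$, the derivations $u_1\partial_{u_1},\partial_{u_2},\dots,\partial_{u_N}$ are logarithmic and give equality.
\end{proof}

\subsection{Points of large multiplicity}
\begin{prop}\label{prop:reduction}
\begin{enumerate}
\item At every union of $d$ concurrent lines the threshold is at most $c_d$.
\item If $A_E/N_E=\lct(\Delta)<c_d$, then all points of the curve $\{\bar F_E=0\}$ have multiplicity at most $2d/3$.
\end{enumerate}
\end{prop}
\begin{proof}
Given $m$ and $s\in R$ with $v(s)=\epsilon>0$, let $g$ be the automorphism $F'\mapsto s^mF'(x/s,y/s,z)$ of $V(L)$. For $F=gF'$ we have
\begin{gather}
v(\det g)=\epsilon\bigl(m-\tfrac{2d}3\bigr)N,\qquad v(\Delta(F))-v(\Delta(F'))=3\epsilon\bigl(m-\tfrac{2d}3\bigr)(d-1)^2,\label{eq:gauge}\\
zF_x=s^{-1}g(zF'_x),\qquad xF_z=s\,g(xF'_z),\label{eq:roots}
\end{gather}
and the analogue of \eqref{eq:roots} for $y$.

(1) Take $m=d$, the field $L=\C(V)(s)$ with the $s$-adic valuation, and the tautological form $F'$. Then $T^+(F)$ contains $gV(R)$, $zF_x$ and $zF_y$. Its index is therefore at most $dN/3-2$, while $v(\Delta(F))=d(d-1)^2$. The quotient of these two numbers is $c_d$. As $\bar F$ is the generic form in $x,y$, the claim follows from Lemma \ref{lem:index} and semicontinuity.

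(2) Suppose that there is a point of multiplicity $m>2d/3$. Move it to $(0:0:1)$ by an element of $\GL_3(R)$, and call the resulting form $F$. For small $\epsilon$, the form $F'=g^{-1}F$ is integral. Let $T_1$ be the module generated by $T(F)$, by $(\mathfrak{gl}_2\times\mathfrak{gl}_1)(R)\cdot F$ and by
\[szF_x,\quad szF_y,\quad xF_z,\quad yF_z.\]
Then $[T^+(F):T_1]\le2\epsilon$. By \eqref{eq:roots}, and because $\partial s/s\in R$ for logarithmic $\partial$, we also have $T_1\subset gT^+(F')$.

If $m<d$, then $\bar F_z\ne0$, so $xF_z,yF_z$ are part of a basis of $V(R)$. Since $T_1\subset V(R)$ and $gT^+(F')$ contains $s^{-1}xF_z$ and $s^{-1}yF_z$, we get $[gT^+(F'):T_1]\ge2\epsilon$ in this case. Altogether,
\[A_E\ge[V(R):T^+(F')]+v(\det g)-\begin{cases}0&(m<d),\\2\epsilon&(m=d).\end{cases}\]
By \eqref{eq:gauge} and Lemma \ref{lem:index}, this gives
\[A_E\ge\lct(\Delta)\,v(\Delta(F'))+c_d\bigl(N_E-v(\Delta(F'))\bigr)>\lct(\Delta)N_E,\]
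a contradiction.
\end{proof}

\section{The tree of branch points}\label{sec:tree}
In this section and the next we assume $d\ge4$ and fix $E$. Let $X\subset\P^2_L$ be the curve defined by $F=F_E$, and let $\bar X$ be its reduction.

\subsection{Choice of a projection}\label{subsec:projection}
Take a semistable model of $X$ which dominates its closure in $\P^2_R$. Its special fibre is smooth and finite over the complement of a finite set $\Sigma\subset\bar X$, in which we include the singular points of $\bar X_{\mathrm{red}}$. The points of $X$ reducing to a given point outside $\Sigma$ then form a disjoint union of open discs.

Call a line \emph{transversal} if its intersection multiplicity with $\bar X$ at each point is the multiplicity of $\bar X$ at that point. Among the lines meeting $\Sigma$, only finitely many fail to be transversal or meet $\Sigma$ twice. Choose a point of $\P^2(\C)$ outside these lines and outside $\bar X$. After a constant change of coordinates it is $(0:1:0)$, and projection from it is the function $x$ in the chart $z=1$. We can also arrange that no branch point of $x$ reduces to $\infty$.

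The coefficient of $y^d$ in $F$ is a unit. Dividing by it and translating $y$ by a linear polynomial in $x$, we bring $F$ into the affine space
\[y^d+W,\qquad W=\bigoplus_{j=2}^dy^{d-j}\,\C[x]_{\le j}.\]
This operation is a smooth morphism and preserves $v(\Delta(F))$. From now on $F$ denotes the normalized form, and $T=\{\partial F\mid \partial\text{ logarithmic}\}\subset W(R)$. Lemma \ref{lem:index} gives
\begin{equation}\label{eq:AT}
A_E\ge[W(R):T].
\end{equation}

Since $F$ is generic over $\C$, the map $x\colon X\to\P^1$ has $B$ simple ramification points $P_i$ over distinct points $\beta_i\in R$. Let $h\ge0$ be the valuation of the leading coefficient of $D(x)=\operatorname{disc}_yF$.

\subsection{Invariants of edges}
The \emph{depth} of a closed disc $\xi=\{v(x-a)\ge r\}$ is $Z(\xi)=r$. We form a rooted tree, ordered by inclusion. Its vertices are the unit disc, which is the root, and the discs $\{v(x-\beta_i)\ge v(\beta_i-\beta_j)\}$ for $i\ne j$. Let $\xi_i$ be the smallest vertex containing $\beta_i$, and put $Z_i=Z(\xi_i)$.

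For an edge $e$, let $\ell_e$ be the difference of the depths of its ends, and let $k_e\ge2$ be the number of branch points in its lower vertex. Then
\begin{equation}\label{eq:sumZ}
\sum_iZ_i=\sum_e\ell_ek_e.
\end{equation}
The valuation of $D$ at a general point of a vertex $\xi$ is
\begin{equation}\label{eq:hxi}
h(\xi)=h+\sum_{e\text{ above }\xi}\ell_ek_e.
\end{equation}

Let $\D_e$ be the maximal open subdisc of the upper vertex of $e$ which contains the lower vertex. Removing the lower vertex from $\D_e$ leaves an annulus without branch points. The roots $y_1,\dots,y_d$ of $F$ are analytic on a cyclic cover of this annulus, and their differences have no zeros. Hence $v(y_j-y_l)$ is an affine function of the depth. Call its slope $\sigma_{jl}$. The slope of an analytic function on $\D_e$ without zeros in the annulus is the number of its zeros. Applied to $D$, this gives $\sum_{j\ne l}\sigma_{jl}=k_e$, where sums run over ordered pairs. We put
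\[S_e=\sum_{j\ne l}\sigma_{jl}^2,\qquad Q_e=\sum_j\Bigl(\sum_{l\ne j}\sigma_{jl}\Bigr)^2.\]
Letting $n$ run over the cycle lengths of the monodromy of the annulus, we also put
\[\iota_e=\sum(n-1),\qquad\theta_e=\sum\Bigl(1-\frac1n\Bigr).\]

By Riemann--Hurwitz, a component of $x^{-1}(\D_e)$ of degree $n$ and genus $g$ with $b$ ends has $(n-b)+2(g+b-1)$ ramification points. So $k_e-\iota_e$ is even and non-negative, and it vanishes exactly when all components are discs. In that case we call $e$ a \emph{tail}. The same count applies to the complement of the lower vertex. Therefore
\begin{equation}\label{eq:iota}
\iota_e\le\min(k_e-2,\ d-1,\ B-k_e)\quad\text{if $e$ is not a tail.}
\end{equation}
A tail is \emph{special} if $k_e=2$ and its monodromy is a $3$-cycle. Its lower vertex is then a leaf.

Every edge lies in a residue class of the unit disc, and thus belongs to a vertical line in the special fibre of $\P^2_R$.

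\begin{lem}\label{lem:transversal}
If $e$ is not a tail, then it belongs to a transversal line.
\end{lem}
\begin{proof}
A vertical line which is not transversal avoids $\Sigma$. The inverse image in $X$ of its residue class is therefore a union of open discs. The same then holds for the subdisc $\D_e$.
\end{proof}

\subsection{The discriminant and the Hodge bundle}
Let $\PP$ be the semistable model of $\P^1$ whose dual graph is our tree. The $\beta_i$ extend to disjoint sections of its smooth locus. After extending $L$, the normalization $x\colon\X\to\PP$ of $\PP$ in $X$ is an admissible cover. A cycle of length $n$ over $e$ corresponds to a node of thickness $\ell_e/n$. The relative dualizing sheaf is
\begin{equation}\label{eq:omega}
\omega=x^*\omega_\PP\Bigl(\sum P_i\Bigr).
\end{equation}
Put $H=x^*(\infty)$.

Let $U$ be the space of polynomials in $x,y$ of degree at most $d-2$. The map $g\mapsto g\,dx/F_y$ identifies $U(L)$ with $H^0(X,\omega(H))$. In this way $\mathcal H=H^0(\X,\omega(H))$ becomes a lattice in $U(L)$.

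We also use the off-diagonal component $X^{(2)}$ of $X\times_{\P^1}X$ and its admissible model over $\PP$. On $X^{(2)}$ the difference $y_1-y_2$ is a section of $x^*\OO(1)$, with simple zeros at the points $(P_i,P_i)$ and no others. Let $Y_i$ be its valuation along the component of the special fibre which meets $(P_i,P_i)$. Similarly, let $\varphi_i$ be the valuation of $F_y$ along the component of the special fibre of $\X$ which meets $P_i$.

The functions $F_y^2/(x-\beta_i)$ and $(y_1-y_2)^2/(x-\beta_i)$ have no zeros or poles on the residue discs of these points, so their valuations there are constant. Their values at the points are $-2F_xF_{yy}$ and $-8F_x/F_{yy}$. With $\mu_i=(F_x/F_{yy})(P_i)$, we obtain
\begin{equation}\label{eq:local}
v(\mu_i)=2Y_i-Z_i,\qquad v(F_x(P_i))=\varphi_i+Y_i-Z_i.
\end{equation}

\begin{prop}\label{prop:formulas}
The following identities hold.
\begin{align}
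\sum_iY_i&=h+\sum_e\ell_eS_e,\qquad\sum_i\varphi_i=(d-1)h+\sum_e\ell_eQ_e,\label{eq:energy}\\
N_E&=(2d-2)h+\sum_e\ell_e(Q_e+S_e-k_e),\label{eq:disc}\\
[U(R):\mathcal H]&=\frac{2d-1}6h+\frac1{12}\sum_e\ell_e(2Q_e+S_e-3k_e+\iota_e+\theta_e).\label{eq:hodge}
\end{align}
\end{prop}
\begin{proof}
Write the divisor of the section $F_y$ of $\OO((d-1)H)$ as $\sum P_i+\mathfrak f$ with $\mathfrak f$ vertical. Intersecting with $\mathfrak f$ gives $\sum\varphi_i=(d-1)\,\mathfrak f\cdot H-\mathfrak f^2$. Here $\mathfrak f\cdot H=h$. The number $-\mathfrak f^2$ is the sum, over the nodes, of the squared difference of the two coefficients of $\mathfrak f$ divided by the thickness. A cycle of $n$ sheets on which $v(F_y)$ has slope $\rho$ thus contributes $n\rho^2\ell_e$. This proves the second identity in \eqref{eq:energy}. The same argument for $y_1-y_2$ on $X^{(2)}$ proves the first.

By Euler's relation, the resultant of the forms $F,F_x,F_y$ is a non-zero constant times the product of $\Delta$ and the leading coefficient of $D$. Poisson's product formula shows that its valuation is $(d-1)h+\sum v(F_x(P_i))$. Hence $N_E=(d-2)h+\sum v(F_x(P_i))$. Now \eqref{eq:disc} follows from \eqref{eq:sumZ}, \eqref{eq:local} and \eqref{eq:energy}.

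For the last identity we use Mumford's isomorphism \cite{Mum77,Del87}. For a family $p$ of nodal curves with smooth general fibre, it reads
\[(\det p_*\omega)^{\otimes12}\cong\langle\omega,\omega\rangle\otimes\OO(\delta).\]
Here $\langle\,,\rangle$ is the Deligne pairing and $\delta$ counts the nodes with their thickness. It is compatible with base change. On the affine space $y^d+W$ we have $\omega=\OO(d-3)$, and both $\det p_*\omega$ and $\langle\omega,\omega\rangle$ are trivial. Comparing along the locus of one-nodal curves, we see that the isomorphism takes a generator to $\Delta^{-1}$ times a generator.

On $\X$ we have $\omega=\OO((d-3)H-\mathfrak b)$, where the coefficient of $\mathfrak b$ along a component over $\xi$ is $v(F_y)-Z(\xi)$. Let $\lambda$ be the index of $H^0(\X,\omega)$ in $R[x,y]_{\le d-3}\,dx/F_y$. Comparing Mumford's isomorphism for $\X$ with the preceding paragraph, we find
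\[12\lambda=N_E+\mathfrak b\cdot\bigl(\omega+(d-3)H\bigr)-\delta,\qquad\delta=\sum_e\ell_e(d-\iota_e-\theta_e).\]
We have $\mathfrak b\cdot H=h$ and $\mathfrak b\cdot P_i=\varphi_i-Z_i$. If $\operatorname{val}\xi$ denotes the number of edges at $\xi$, then
\[\mathfrak b\cdot x^*\omega_\PP=\sum_\xi(\operatorname{val}\xi-2)\bigl(h(\xi)-dZ(\xi)\bigr)=-2h-\sum_e\ell_e(k_e-d).\]
Together with \eqref{eq:omega}, \eqref{eq:energy} and \eqref{eq:disc}, this gives
\[12\lambda=(4d-8)h+\sum_e\ell_e(2Q_e+S_e-3k_e+\iota_e+\theta_e).\]
Finally, the residues along $H$ identify $\mathcal H/H^0(\X,\omega)$ with the vectors of sum zero in $R^d$. By Lagrange interpolation, its index in the lattice of integral leading forms of degree $d-2$ is the valuation $h/2$ of the Vandermonde determinant at infinity. So $[U(R):\mathcal H]=\lambda+h/2$, which is \eqref{eq:hodge}.
\end{proof}

\section{A lower bound for log discrepancies}\label{sec:estimate}
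Let $\xi$ be a vertex, and consider the roots $y_j$ over a general point of $\xi$. For $s>0$, the relation $v(y_j-y_l)\ge s$ divides them into classes $C$. We have $h(\xi)=\int_0^\infty\sum_C|C|(|C|-1)\,ds$, and we define
\[h_1(\xi)=\int_0^\infty\sum_C(|C|-1)\,ds.\]
Put $\pi_e=\frac56$ if $e$ is special and $\pi_e=1$ otherwise.

\begin{thm}\label{thm:estimate}
If $\xi$ is not the lower vertex of a special edge, then
\[A_E\ge\frac{d+4}3h+2h_1(\xi)-(d-1)Z(\xi)+\sum_e\ell_e\Bigl(\frac{Q_e}6+\frac{7S_e}{12}+\frac{k_e}4-\frac{\iota_e}6+\frac{\theta_e}{12}-\pi_e\Bigr).\]
\end{thm}

The proof occupies this section. If $\beta_i$ lies below a special edge $e$, we put $Z_i^*=Z_i-\ell_e$ and $Y_i^*=Y_i-\ell_e/3$. For all other $i$ we put $Z^*_i=Z_i$ and $Y_i^*=Y_i$.

\subsection{A quadratic lattice}
For $g\in U(L)$ let $f_i=g(P_i)/F_x(P_i)$. The resulting map $U(L)\to L^B$ is injective by B\'ezout's theorem. The form $g^2dx/F_y^2$ has poles only at the $P_i$, with residues $-\mu_if_i^2$. Hence $U(L)$ is isotropic for the quadratic form $\sum\mu_if_i^2$, and its dimension is $B/2$.

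Define $\Lambda\subset L^B$ by the conditions
\[v(f_i)\ge\tfrac12Z_i^*-Y_i^*\quad\text{for all }i,\]
together with the condition
\[v(f_i-f_j)\ge\tfrac12Z_i^*-Y_i^*+\tfrac13\ell_e\]
for each special edge $e$, where $\beta_i,\beta_j$ are the two branch points below $e$.

\begin{lem}\label{lem:unimodular}
The lattice $\Lambda$ is an orthogonal sum of unimodular lattices, one of rank two for each special edge and one of rank one for each remaining index.
\end{lem}
\begin{proof}
For rank one this is \eqref{eq:local}. Let $e$ be special, with branch points $\beta_1,\beta_2$. Over $\D_e$ the three ramified sheets define a cubic factor of $F$ whose discriminant has two zeros. The monodromy permutes the three sheets cyclically. So along $e$ their three differences have a common valuation $Y(s)$ at depth $s$, of slope $1/3$. In particular $Y_1=Y_2$ and $Y(Z_1^*)=Y_1^*$.

Subtract the mean from the three roots, and call the results $\eta_1,\eta_2,\eta_3$. At depth $s$ we have $v(\eta_j)\ge Y(s)$ and hence $v(d\eta_j/dx)\ge Y(s)-s$. The form $\sum_j(d\eta_j/dx)^2dx$ is meromorphic on $\D_e$, with residues $-\mu_1$ and $-\mu_2$ at its only poles. Thus $v(\mu_1+\mu_2)\ge2Y(s)-s$. Letting $s$ tend to $Z_1^*$ gives
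\[v(\mu_1+\mu_2)\ge\nu,\qquad\text{where }\nu=2Y_1^*-Z_1^*=v(\mu_2)+\ell_e/3.\]
The summand in question has the basis $t^{-\nu/2}(1,1)$, $t^{-\nu/2}(0,t^{\ell_e/3})$. Its Gram matrix is integral, its off-diagonal entry is a unit, and its last diagonal entry is not a unit. So it is unimodular.
\end{proof}

\begin{lem}\label{lem:volume}
We have $[\mathcal H:U(L)\cap\Lambda]\ge\frac14\sum_e\ell_e(k_e-\iota_e)$.
\end{lem}
\begin{proof}
Let $\phi_i(g)$ be the value of $g\,dx/F_y$ at $P_i$ with respect to a local generator of $\omega$. By \eqref{eq:local},
\[v(\phi_i(g))=v(g(P_i))+Z_i-\varphi_i=v(f_i)+Y_i.\]
Therefore every $g\in U(L)\cap\Lambda$ satisfies $v(\phi_i(g))\ge Z_i^*/2$.

Let $\X_0$ be the special fibre. By duality $H^1(\X_0,\omega(H))=0$, so $\bar{\mathcal H}=H^0(\X_0,\omega(H))$. A section vanishing at all $P_i$ is zero. To see this, start at the leaves and move up the tree. If the section vanishes below a vertex, then by \eqref{eq:omega} it is a section of $x^*\OO(-1)$ on each component over that vertex. It follows that $\mathcal H$ consists exactly of those $g$ with all $\phi_i(g)\in R$. In particular it contains $U(L)\cap\Lambda$.

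Now let $s>0$ not be the depth of a vertex. Split $\X_0$ into the subcurves $\X_{<s}$ and $\X_{>s}$ according to depth. On every connected component of $\X_{<s}$ the divisor $H$ is nef and of positive degree. Thus $H^1(\X_{<s},\omega_{\X_{<s}}(H))=0$, and $\bar{\mathcal H}$ surjects onto $H^0(\X_{>s},\omega)$.

The curve $\X_{>s}$ is a disjoint union of parts indexed by the edges $e$ crossing depth $s$. The part below $e$ is attached at $d-\iota_e$ nodes, and $\omega$ has degree $k_e-d$ on it. So the Euler characteristic of $\omega$ on this part is $(k_e-\iota_e)/2$. As above, sections on it are determined by their values at the $P_i$. Since special edges have $k_e=\iota_e$, we obtain
\[\operatorname{rank}\{\bar\phi_i\mid Z_i^*>s\}\ge\frac12\sum_{e\text{ crossing depth }s}(k_e-\iota_e).\]
Lemma \ref{lem:lattice} (1), with the weights $Z_i^*/2$, finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:estimate}}
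\emph{Step 1: the motion of the branch points.}
For $G=\partial F\in T$ we have $\partial\beta_i=-G(P_i)/F_x(P_i)$. These linear forms on $T$ satisfy
\begin{equation}\label{eq:lipschitz}
v(\partial\beta_i)\ge0,\qquad v(\partial\beta_i-\partial\beta_j)\ge v(\beta_i-\beta_j).
\end{equation}
Let $T'\subset T$ be defined by $v(\partial\beta_i)\ge Z_i^*$ for all $i$. We impose these conditions one edge at a time, starting from the root. Raising the bound from the upper to the lower depth of $e$ for one $\beta_i$ below $e$ costs an index of at most $\ell_e$. By \eqref{eq:lipschitz}, it raises the bound for all $\beta_i$ below $e$. Hence
\begin{equation}\label{eq:step1}
[T:T']\le\sum_{e\text{ not special}}\ell_e.
\end{equation}

\emph{Step 2: two fibres.}
Choose points $x_1,x_2\in\xi$ as follows. If $\xi$ is the root, take general complex numbers. Otherwise take $\beta_i,\beta_j\in\xi$ with $v(\beta_i-\beta_j)=Z(\xi)$, and let $x_1,x_2$ be general complex affine combinations of them. For $\partial F\in T'$ we then have $v(\partial x_a)\ge Z(\xi)$. With $q=(x-x_1)(x-x_2)$, evaluation at $x_1,x_2$ gives an exact sequence
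\[0\longrightarrow U(L)\xrightarrow{\ q\ }W(L)\longrightarrow\bigl(L[y]_{\le d-2}\bigr)^2\longrightarrow0.\]
The lattice $W(R)$ induces $U(R)$ on the left, and a lattice of index $(d-1)Z(\xi)$ in $(R[y]_{\le d-2})^2$ on the right.

The roots $y_j(x)$ are analytic and distinct on the disc $\{v(x-x_a)>Z(\xi)\}$. For $G=\partial F\in T'$ we have
\[G(x_a,y)=-\sum_j\zeta_j\prod_{l\ne j}\bigl(y-y_l(x_a)\bigr),\qquad\zeta_j=\partial\bigl(y_j(x_a)\bigr)-y_j'(x_a)\,\partial x_a.\]
Here $\sum\zeta_j=0$. Since $\partial$ is logarithmic, Cauchy's estimate on this disc gives $v(\zeta_j-\zeta_l)\ge v(y_j(x_a)-y_l(x_a))$. The vectors $\zeta$ with these properties form a lattice of index $h_1(\xi)$ among the integral vectors of sum zero. The map from $\zeta$ to the polynomial has a Vandermonde determinant, of valuation $h(\xi)/2$. Putting $U'=\{g\in U(L)\mid qg\in T'\}$, we conclude that
\begin{equation}\label{eq:step2}
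[W(R):T']\ge h(\xi)+2h_1(\xi)-(d-1)Z(\xi)+[U(R):U'].
\end{equation}

\emph{Step 3: the kernel.}
For $g\in U'$ we have $f_i=-\partial\beta_i/q(\beta_i)$, so $v(f_i)\ge Z_i^*-v(q(\beta_i))$. If $\beta_i,\beta_j$ lie below a special edge $e$, then $x_1,x_2\notin\D_e$, and hence $v(q(\beta_i)/q(\beta_j)-1)\ge\ell_e$. With \eqref{eq:lipschitz}, this yields
\[v(f_i-f_j)\ge Z_i^*-v(q(\beta_i))+\ell_e.\]
Thus $U'$ lies in the lattice obtained from $\Lambda$ by multiplying the summand containing the index $i$ by $t^{w_i}$, where
\[w_i=\tfrac12Z_i^*+Y_i^*-v(q(\beta_i)).\]
We have $\sum_iv(q(\beta_i))=2(h(\xi)-h)$. Lemmas \ref{lem:lattice} (2) and \ref{lem:unimodular}, with \eqref{eq:sumZ} and \eqref{eq:energy}, now give
\begin{equation}\label{eq:step3}
[U(L)\cap\Lambda:U']\ge\frac12\sum_iw_i=\frac32h-h(\xi)+\sum_e\ell_e\Bigl(\frac{k_e}4+\frac{S_e}2\Bigr)-\frac56\sum_{e\text{ special}}\ell_e.
\end{equation}
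Adding \eqref{eq:hodge}, Lemma \ref{lem:volume} and \eqref{eq:step3} bounds $[U(R):U']$ from below. Substituting this into \eqref{eq:step2}, and using \eqref{eq:step1} and \eqref{eq:AT}, proves the theorem.\qed

\begin{ex}
For the general degeneration to $d$ concurrent lines we have $h=0$ and a single edge, of length $1$, with all $\sigma_{jl}=1$. At its lower vertex the bound of Theorem \ref{thm:estimate} is $dN/3-2$. By the proof of Proposition \ref{prop:reduction} (1), this is sharp.
\end{ex}

\section{The contribution of an edge}\label{sec:edges}
In the first two subsections we prove the following statement.

\begin{thm}\label{thm:small}
Suppose that all points of $\bar X$ have multiplicity at most $2d/3$. Then $A_E\ge c_dN_E$ for $d=4,5,6$, and $A_E>b_dN_E$ for $d\ge7$.
\end{thm}

Write the constant in the theorem as $\frac16+\gamma$, and choose $M\ge\lfloor2d/3\rfloor$ as in the table.
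\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
d&4&5&6&\ge7\\\hline
\gamma&\frac13&\frac{59}{240}&\frac{29}{150}&\frac{5d+1}{6(d-1)^2}\\
M&2&3&4&d-3
\end{array}\]
In all cases $\frac5{6d}<\gamma\le\frac{5d+1}{6(d-1)^2}$ and $\frac5{12}<\gamma M\le\frac56$. We put
\begin{gather*}
\eta=\frac{\gamma M-5/12}{M(M-1)},\qquad k_0=\frac{M(d-1)}2,\qquad\psi(k)=\frac{2k}{BM}\max(k-k_0,0),\\
f(k)=\Bigl(\frac5{12}+\gamma\Bigr)k-\eta k^2-1+\psi(k).
\end{gather*}

\subsection{A numerical lemma}
\begin{lem}\label{lem:numerical}
If $d\ge5$ and $3\le k\le B$, then $f(k)>\frac16\min(k-2,\ d-1,\ B-k)$.
\end{lem}
\begin{proof}
We first check that
\begin{equation}\label{eq:checks}
\eta\ge\frac2{BM},\qquad f(3)>\frac16,\qquad f(k_0)>\frac{k_0-2}6,\qquad f(B)>0.
\end{equation}
For $d=5,6$ this follows from the values
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
d&\eta&k_0&f(3)&f(k_0)&f(B)\\\hline
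5&\frac{77}{1440}&6&\frac{81}{160}&\frac{21}{20}&\frac7{36}\\
6&\frac{107}{3600}&10&\frac9{16}&\frac{383}{180}&\frac{11}{20}
\end{array}\]
For $d\ge7$ we have $\gamma M\ge\frac23$ and $B\ge8(M-1)$, which give the first inequality. The second follows from $\eta\le\gamma/3$. For the last two we use $\gamma k_0\ge2$ and the identities
\[\frac14-\eta k_0=\frac{(d-5)(d-7)}{24(d-1)(d-4)},\qquad f(B)=\frac{d(d^2-6d+11)}{(d-1)(d-3)(d-4)}.\]

On $[3,k_0]$ the function $f$ is concave, so \eqref{eq:checks} gives $f(k)>(k-2)/6$ there. On $[k_0,B]$ we have $f(k)=\kappa k-\eta'k^2-1$, where
\[\kappa=\frac5{12}+\gamma-\frac1d>\frac38,\qquad\eta'=\eta-\frac2{BM}\ge0.\]
The inequality $f(B)>0$ says that $\eta'<\kappa/B-1/B^2$. Therefore
\[f(k)>(B-k)\Bigl(\frac{\kappa k}B-\frac{B+k}{B^2}\Bigr)\ge\frac{B-k}B\Bigl(\frac{3k}8-2\Bigr).\]
For $k\ge(d-1)^2$ the right-hand side is at least $(B-k)/6$, because $d\ge5$. Finally, $k_0-2\ge d-1$, so $f$ exceeds $(d-1)/6$ at both $k_0$ and $(d-1)^2$. By concavity it does so between them.
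\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}
\emph{Choice of the vertex.}
Choose $i$ uniformly at random. Follow the path from the root towards $\xi_i$ as long as the edges satisfy $k_e>k_0$, and let $\xi$ be the vertex reached. An edge with $k_e>k_0$ is traversed with probability $k_e/B$. No tail is traversed, since tails have $k_e=\iota_e\le d-1\le k_0$.

So Theorem \ref{thm:estimate} applies to $\xi$. By Lemma \ref{lem:transversal}, at most $M$ roots over a general point of $\xi$ have the same reduction. Hence $h_1(\xi)\ge h(\xi)/M$. By \eqref{eq:hxi}, the mean of $2h_1(\xi)-(d-1)Z(\xi)$ is at least $2h/M+\sum_e\ell_e\psi(k_e)$. Together with \eqref{eq:disc}, we obtain
\begin{equation}\label{eq:total}
A_E-\Bigl(\frac16+\gamma\Bigr)N_E\ge\Bigl(\frac53-2\gamma(d-1)+\frac2M\Bigr)h+\sum_e\ell_e\Phi_e,
\end{equation}
where
\[\Phi_e=\Bigl(\frac5{12}-\gamma\Bigr)S_e-\gamma Q_e+\Bigl(\frac5{12}+\gamma\Bigr)k_e-\frac{\iota_e}6+\frac{\theta_e}{12}-\pi_e+\psi(k_e).\]
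The coefficient of $h$ is at least $\frac2M-\frac2{d-1}>0$. It remains to bound $\Phi_e$. We drop the subscript $e$.

\emph{Tails.}
A cycle of length $n$ bounds a disc containing $n-1$ ramification points. Counting the zeros of $F_y$ on it shows that $\sum_l\sigma_{jl}=1-1/n$ for each sheet $j$ of the cycle. Hence $Q=k-\theta$. The discriminant of these $n$ sheets also has $n-1$ zeros. By Cauchy--Schwarz, the pairs within the cycle contribute at least $1-1/n$ to $S$. Thus $Q+S-k=S-\theta\ge0$, and
\[\Phi=\Bigl(\frac5{12}-\gamma\Bigr)(Q+S-k)+\Bigl(\frac k4+\frac\theta2-\pi\Bigr).\]
If $k=2$, then $(\theta,\pi)$ is $(1,1)$ or $(\frac23,\frac56)$, and the last bracket vanishes. If $k\ge3$, it is non-negative because $\theta\ge\frac12$. So $\Phi\ge0$, with strict inequality if the edge contributes to \eqref{eq:disc}.

\emph{Other edges.}
Group the sheets according to the point of $\bar X$ to which they reduce. By Lemma \ref{lem:transversal}, each group $C$ has size $n\le2d/3$. Slopes between different groups vanish. So $k,S,Q$ are sums of the corresponding quantities $k_C,S_C,Q_C$. We have $k_C\ge0$, since $C$ defines an analytic factor of $F$ over $\D_e$. For $n\ge2$,
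\begin{equation}\label{eq:CS}
S_C\ge\frac{k_C^2}{n(n-1)},\qquad Q_C\le\frac{n-2}2S_C+\frac{k_C^2}{2(n-1)}.
\end{equation}
For $n=2$ these are equalities. For $n\ge3$, project $(\sigma_{jl})$ orthogonally to the constants and to the arrays $(s_j+s_l)$ with $\sum s_j=0$. This gives $S_C\ge\frac{k_C^2}{n(n-1)}+\frac2{n-2}\bigl(Q_C-\frac{k_C^2}n\bigr)$, and hence \eqref{eq:CS}.

Since $\gamma n\le\frac56$, it follows that
\begin{equation}\label{eq:cluster}
\Bigl(\frac5{12}-\gamma\Bigr)S_C-\gamma Q_C\ge\Bigl(\frac5{12}-\frac{\gamma n}2\Bigr)S_C-\frac{\gamma k_C^2}{2(n-1)}\ge-\frac{\gamma n-5/12}{n(n-1)}k_C^2.
\end{equation}
The fraction $\frac{\gamma n-5/12}{n(n-1)}$ does not decrease from $n$ to $n+1$ as long as $\gamma(n+1)\le\frac56$. So it is at most $\eta$. Summing over the groups gives
\begin{equation}\label{eq:Phi}
\Phi\ge f(k)-\frac\iota6+\frac\theta{12}.
\end{equation}
For $d\ge5$ and $k\ge3$, this is positive by \eqref{eq:iota} and Lemma \ref{lem:numerical}.

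If $k=2$, then $\iota=0$, and all slopes are integers. One group has $k_C=2$ and $S_C\ge2$, and the others have $k_C=0$. If $n$ is the size of the first, then \eqref{eq:cluster} gives
\[\Phi\ge\frac23-\gamma\Bigl(n-2+\frac2{n-1}\Bigr)\ge\frac23-\gamma\max\Bigl(2,\frac{2d}3-1\Bigr).\]
The right-hand side is zero for $d=4$. It is positive for $d\ge5$, since then $\gamma<\frac13$ and $(5d+1)(2d-3)<12(d-1)^2$.

There remains the case $d=4$, $k\ge3$. We claim that $k\le8$. If $\bar X$ is reduced, the transversal line contains at most one singular point. This is of type $A_r$ with $r\le7$, and it accounts for $r+1$ branch points. Otherwise $\bar X$ is a double smooth conic. The residue class of each of its two vertical tangents is covered by discs of even degree, and so contains at least two of the twelve branch points. This proves the claim. Now $f(k)=\frac k2-\frac{k^2}{24}-1$, so $f(3)=\frac18$ and $f\ge\frac13$ on $[4,8]$. All cycles have length at most two, so $\theta=\iota/2$ and $\iota\le\min(2,k-2)$. Then \eqref{eq:Phi} gives $\Phi\ge f(k)-\iota/8\ge0$.

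We have shown that all terms on the right of \eqref{eq:total} are non-negative. Since $N_E>0$, either $h>0$ or some edge contributes to \eqref{eq:disc}. So for $d\ge5$ at least one term is positive.\qed

\subsection{Proof of the main results}\label{subsec:proof}
\begin{proof}[Proof of Theorem \ref{mainthm:lct}]
By Proposition \ref{prop:reduction} (1), it suffices to exclude $\lct(\Delta)<c_d$. Suppose that this holds, and let $E$ compute the threshold. By Proposition \ref{prop:reduction} (2), all points of the singular curve $\{\bar F_E=0\}$ have multiplicity at most $2d/3$. This is impossible for $d=2$, and it contradicts Theorem \ref{thm:small} for $d\ge4$.

For $d=3$ the curve is reduced, with singularities of type $A_r$ and total Tjurina number at most $3$. A scheme of length at most $3$ imposes independent conditions on cubics. So $V$ induces a simultaneous versal deformation of the singularities. Locally, $\Delta$ is then a product of discriminants of type $A_r$ in independent variables. These have thresholds $\frac12+\frac1{r+1}\ge\frac34>c_3$, again a contradiction.
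\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:ss}]
The condition on multiplicities is open. It therefore holds for $\bar F_E$ whenever the image of $E$ contains $F$. Theorem \ref{thm:small} gives $A_E/N_E>b_d$ for each of these finitely many $E$. Semistable curves satisfy the condition by the Hilbert--Mumford criterion.
\end{proof}

\section{An application to the moduli space}\label{sec:application}
\begin{proof}[Proof of Corollary \ref{maincor}]
Let $\mathbb K$ be $\R$ or $\C$, with its normalized absolute value $|\cdot|_{\mathbb K}$, which for $\C$ is the square of the usual one. The measure $|\Delta|_{\mathbb K}^{-b_d}dF$ on $V^\circ=\{\Delta\ne0\}\subset V(\mathbb K)$ is invariant under $\GL_3(\mathbb K)$. This group acts properly on $V^\circ$, so there is a quotient measure $\nu$ on the orbit space. We claim that $\nu$ is finite.

Fix a unitarily invariant norm on $V$. Let $\Sigma_0\subset V(\mathbb K)$ be the compact set of unit vectors which have minimal norm in their $\SL_3(\mathbb K)$-orbit. It consists of semistable forms and meets every $\GL_3(\mathbb K)$-orbit in $V^\circ$ \cite{KN79,RS90}. For a compact neighbourhood $\Omega$ of the identity in $\GL_3(\mathbb K)$, we get
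\[\operatorname{vol}(\Omega)\int d\nu\le\int_{\Omega\Sigma_0}|\Delta|_{\mathbb K}^{-b_d}\,dF.\]
The right-hand side is finite by Theorem \ref{mainthm:ss}. For $\mathbb K=\R$, one sees this on a log resolution defined over $\R$. This proves the claim.

(1) Outside subsets of codimension at least two, $\P(V)$ is a $\mathrm{PGL}_3$-torsor over $\M^{\mathrm{GIT}}$. Hence the invariant trivialization of a multiple of $K_{\P(V)}+b_d\{\Delta=0\}$ descends, and $K_{\M^{\mathrm{GIT}}}+b_d\mathcal D\sim_\Q0$. The associated measure is a constant multiple of $\nu$ for $\mathbb K=\C$. Its finiteness is equivalent to the pair being Kawamata log terminal.

(2) For $F\in V^\circ$, consider the integral of $|\Delta(gF)|^{b_d}$ over the part of $\SL_3(\Z)\backslash\GL_3(\R)$ where $|\Delta(gF)|\le1$. It is independent of $F$, and finite because $\SL_3(\Z)$ has finite covolume in $\SL_3(\R)$. The volume in question is this integral times $\int d\nu$.
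\end{proof}

Our estimates do not give the bound of Theorem \ref{mainthm:ss} in degrees $5$ and $6$. They are also specific to curves, whereas the construction in Proposition \ref{prop:reduction} (1) works in any number of variables. It shows that the threshold of the discriminant of degree $d$ hypersurfaces in $\P^n$ is at most
\[\frac{\binom{n+d}{n+1}-n}{d(d-1)^n}.\]
This bound is attained for $n=1$ and, by Theorem \ref{mainthm:lct}, for $n=2$.

\begin{que}
Is it attained for all $n$?
\end{que}

\end{document}
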